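\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\MM}{\mathbf{M}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\CC}{\tilde{\mathbf{C}}}
\newcommand{\bb}{\bm{b}}
\newcommand{\one}{\bm{1}}
\newcommand{\T}{\top}
\newcommand{\pleq}{\preccurlyeq}
\newcommand{\pgeq}{\succcurlyeq}
\DeclareMathOperator{\diag}{diag}

\title{Parallel Factorizations of SDDM Matrices and Gaussian Sampling\\
from Two-Step Walks Alone}
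\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Cheng, Liu, Peng and Teng proved that for an $n\times n$ SDDM matrix $\MM$
and $p\in[-1,1]$, an $n\times n$ operator $\CC$ with
\[
  \CC\CC^\T\approx\MM^p
\]
can be built and applied in nearly linear work and polylogarithmic depth.
For $p=-1$, this turns $n$ independent Gaussians into a sample of a Gaussian random field.

We give a short proof that calls neither a graph sparsifier nor a linear system solver.
Squaring a random walk doubles the length of its steps, but it also halves
effective resistances, up to an additive constant.
The two effects cancel, so the same number of random two-step walks suffices at every
level of repeated squaring.
For $p=-1$, factors of degree one then replace the power series used at each level.
The proof recovers all the original bounds, with small explicit exponents.
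\end{abstract}

\section{Introduction}

A Gaussian random field with precision matrix $\MM$ has covariance $\MM^{-1}$.
If $\CC\CC^\T\approx\MM^{-1}$ and $\bm z$ is a standard Gaussian vector, then
$\CC\bm z$ has approximately this covariance.
A square $\CC$ uses just one Gaussian per variable.
Sampling thus leads to the case $p=-1$ of the following problem.
\begin{quote}
\emph{Given a sparse SDDM matrix $\MM$ and $p\in[-1,1]$, construct a square operator
$\CC$ with $\CC\CC^\T\approx\MM^p$, so that both the construction and each
application take nearly linear work and polylogarithmic depth.}
\end{quote}

Cheng, Cheng, Liu, Peng and Teng solved it in~\cite[Theorems 3.4 and 3.5]{CCLPT14},
building on the repeated squaring of Peng and Spielman~\cite{PS14}.
Each level of their construction sparsifies the cliques formed by two-step walks,
runs a general parallel sparsifier on the result, and repairs the diagonal.
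It then contributes a truncated power series to $\CC$.
Much of the difficulty lies inside the general sparsifier, which rests on graph
partitioning~\cite{ST11,OV11}, on spanners~\cite{Kou14} or, most recently,
on low-diameter decompositions~\cite{BZ26}.

The same authors later gave a simpler algorithm for $p=-1/q$, with $q$ a positive
integer, based on Newton's method~\cite{CCLPT15}.
It avoids the series at each level, but it must sparsify walk polynomials of degree
$2q+1$, and it still calls a general sparsifier.
Two other approaches are related.
Quadrature~\cite{HHT08} reduces fractional powers to shifted linear systems, and so
presupposes a parallel solver.
Approximate Gaussian elimination~\cite{KLPSS16,KS16} gives triangular factors, which
bear on $p=\pm1$.
Its parallel version by Sachdeva and Zhao~\cite{SZ23} uses only random sampling.
It does not treat fractional powers, and its depth bound $O(\log^2n\log\log n)$ exceeds
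that of~\cite{CCLPT14} when the condition number is small.

\subsection{Our Contributions}

We prove both theorems of~\cite{CCLPT14}.
Apart from parallel sorting, the proof imports only the textbook facts of
Section~\ref{sec:background}.
It differs from the earlier ones in two ways.

First, \emph{squaring needs no sparsification subroutine}.
A three-line inequality (Lemma~\ref{lem:halving}) bounds the resistances at every level
by those of the input.
Each edge can therefore inherit its sampling probability from the two edges that
created it, and the number of samples never grows.
One round of independent sampling replaces the clique sparsifier, the general
sparsifier and the diagonal repair.
The same inequality also shows that the squaring converges, so no separate eigenvalue
analysis is needed.

Second, \emph{for $p=-1$, linear factors suffice}.
If $\XX_0,\XX_1,\dots$ are the successive approximate squares, then
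$\prod_i(\II+(\sqrt2-1)\XX_i)$ is already a constant-quality inverse factor
(Lemma~\ref{lem:linear}).
This removes the series from the levels, as Newton's method does, but uses no walk of
more than two steps.

The unspecified exponents of~\cite{CCLPT14} become $c_1=2$, $c_2=3$ and $c_3=c=1$.
A factor $\log\log\kappa$ disappears for $p=-1$, as in~\cite{CCLPT15}, and
$\epsilon^{-4}$ becomes $\epsilon^{-2}$ for general $p$.

Several ingredients are borrowed.
The squaring chain is from~\cite{PS14}.
The product of series for general $p$ and the final refinement for $p=-1$ are
from~\cite{CCLPT14}, which traces the refinement to~\cite{CS14}; both are reproved here.
Sampling by resistances, and estimating them by random projection, are due to Spielman
and Srivastava~\cite{SS11}.
Passing resistance bounds to new edges through the triangle inequality is an idea of
Kyng and Sachdeva~\cite{KS16}.
The closest work is that of Jindal, Kolev, Peng and Sawlani~\cite{JKPS17}, who
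refine~\cite{CCLPT15}, and we use their way of drawing a walk.
Their sample count for $k$-step walks grows linearly with $k$, so it doubles with each
squaring.
To our knowledge, the cancellation of this growth and Lemma~\ref{lem:linear} are new.

\section{Background and Notation}
\label{sec:background}

A matrix is \emph{SDDM} if it is symmetric positive definite, with nonpositive
off-diagonal entries and nonnegative row sums.
The input $\MM$ is $n\times n$, has $m\ge n\ge2$ nonzero entries, and comes with an
upper bound $\kappa$ on its condition number.
We take $0<\epsilon\le1/2$, and logarithms inside $O(\cdot)$ are at least $1$.

We count operations on real numbers, including uniform and Gaussian draws, at unit cost.
Sorting $N$ items takes $O(N\log N)$ work and $O(\log N)$ depth~\cite{Col88}.
As in~\cite{CCLPT14}, the construction is randomized.
\emph{With high probability} means with probability at least $1-n^{-C}$, for any
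constant $C$ fixed in advance.

We write $\bA\approx_\eta\bB$ for $e^{-\eta}\bA\pleq\bB\pleq e^{\eta}\bA$.
Errors add when such relations are composed.
The relation is preserved by inversion and by congruence,
$\bA\mapsto\mathbf{V}\bA\mathbf{V}^\T$.
For positive definite $\bA$, we have $\bb\bb^\T\pleq\rho\bA$ exactly when
$\bb^\T\bA^{-1}\bb\le\rho$.
The next fact is needed only for fractional powers.

\begin{fact}[L\"owner--Heinz; see \cite{Bha97}]\label{fact:heinz}
If $\bA\approx_\eta\bB$ are positive definite and $|p|\le1$, then
$\bA^p\approx_\eta\bB^p$.
\end{fact}

\begin{fact}[Concentration]\label{fact:conc}
Let $0<\eta\le1$. Consider the average of $N$ independent copies of a random variable.
\begin{enumerate}
\item[a.] (Matrix Chernoff \cite[Theorem 1.1]{Tro12}.)
If the variable is an $n\times n$ matrix $\YY$ with positive definite mean $\bA$, and
always $\mathbf0\pleq\YY\pleq\rho\bA$, then the average is $\approx_\eta\bA$
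except with probability $2n\exp(-\eta^2N/(12\rho))$.
\item[b.] (Hoeffding; see \cite[Chapter 2]{Wai19}.)
If the variable lies in $[0,S]$, then the average exceeds its mean by more than $\eta S$
with probability at most $\exp(-2\eta^2N)$.
\item[c.] (See \cite[Chapter 2]{Wai19}.)
If the variable is the square of a standard Gaussian, then the average lies in
$[1/2,2]$ except with probability $2\exp(-N/32)$.
\end{enumerate}
\end{fact}

Call an SDDM matrix \emph{normalized} if it is $\pleq\II$.
If $\II-\XX$ is normalized, then the eigenvalues of $\XX$ lie in $[0,1)$.
Its entries are nonnegative, on the diagonal because $\XX\pgeq\mathbf0$, and its row sums
are at most $1$.
It follows that $\II-\XX^2$ is normalized too.

The largest eigenvalue of $\MM$ lies between $\max_u\MM_{uu}$ and $2\max_u\MM_{uu}$.
We divide $\MM$ by the latter number, which only rescales $\CC$.
From now on, therefore,
\[
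  \MM=\II-\XX_0\ \text{ is normalized},\qquad \MM^{-1}\pleq2\kappa\II .
\]

Let $\bb_{uv}=\bm e_u-\bm e_v$. Comparing entries shows that every symmetric $\bA$ satisfies
\begin{equation}\label{eq:edges}
  \II-\bA=\diag\big((\II-\bA)\one\big)+\frac12\sum_{u,v}\bA(u,v)\,\bb_{uv}\bb_{uv}^\T .
\end{equation}
Sums over $u,v$ always range over ordered pairs.
The \emph{resistance} $R(u,v)=\bb_{uv}^\T\MM^{-1}\bb_{uv}$ always refers to the input
matrix $\MM$.

\begin{fact}[Resistances]\label{fact:res}
For all $u,v,w$, we have $R(u,w)\le R(u,v)+R(v,w)$ and $\XX_0(u,v)R(u,v)\le1$.
Moreover, $\sum_{u,v}\XX_0(u,v)R(u,v)\le2n$.
\end{fact}

Indeed, $\MM$ is the Laplacian of a connected graph with one row and column deleted.
So $R$ is the effective resistance in that graph, which is a metric~\cite{KR93}.
For $\bA=\XX_0$, every term of~\eqref{eq:edges} is positive semidefinite.
Hence $\XX_0(u,v)\bb_{uv}\bb_{uv}^\T\pleq\MM$, which is the second claim.
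Multiplying~\eqref{eq:edges} by $\MM^{-1}$ and taking traces gives the third.

\section{Overview}
\label{sec:overview}

All our factors are read off from a sequence of approximate squares.

\begin{definition}[Squaring Chain]
A \emph{$\delta$-chain of length $d$} is a sequence of normalized SDDM matrices
$\MM_i=\II-\XX_i$, for $0\le i\le d$, such that $\MM_0=\MM$ and
\[
  \MM_{i+1}\approx_\delta\QQ_i\quad(0\le i<d),\qquad\text{where }\ \QQ_i=\II-\XX_i^2 .
\]
\end{definition}

To see why a sparse chain is easy to sample, suppose that the squaring is exact.
An edge at level $i$ then stands for a walk of $2^i$ steps in the input graph.
By the triangle inequality, the resistance $R$ between its ends is at most the
\emph{sum} of the resistances of these steps.
But resistances at level $i$ are at most $2+2^{-i}R$, by Lemma~\ref{lem:halving}.
The relevant quantity is therefore the \emph{average} over the steps, and the weighted
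total of these averages does not grow with $i$.
Section~\ref{sec:chain} turns this observation into the following lemma.

\begin{lemma}[Chain Construction]\label{lem:construct}
Given $d\ge1$ and $0<\delta\le1/d$, with high probability we can construct a
$\delta$-chain of length $d$ in which $\XX_1,\dots,\XX_d$ have
$O(nd\,\delta^{-2}\log n)$ nonzero entries in total.
The work is $O\big((m\log^3\kappa+nd\,\delta^{-2})\log^2n\big)$ and the depth is
$O((d+\log\kappa)\log n)$.
\end{lemma}

For $p=-1$, the guide is the identity $(1-x)^{-1}=\prod_{i\ge0}(1+x^{2^i})$.
All but a few of the numbers $x^{2^i}$ are close to $0$ or $1$, and at these two points
$\sqrt{1+y}$ agrees with $1+(\sqrt2-1)y$.
This suggests the linear factors of Lemma~\ref{lem:linear}.

We can now state the two theorems and derive them from the lemmas.
In both, the guarantees hold with high probability over the construction.

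\begin{theorem}[Inverse Factorization]\label{thm:main}
Given an SDDM matrix $\MM$ and $\epsilon$, we can construct a representation of an
$n\times n$ matrix $\CC$ with $\CC\CC^\T\approx_\epsilon\MM^{-1}$ in work
$O(m\log^2n\log^3\kappa)$ and depth $O(\log n\log\kappa)$.

Applying $\CC$ to a vector takes work $O\big((m+n\log n\log^3\kappa)\log(1/\epsilon)\big)$
and depth $O(\log n\log\kappa\log(1/\epsilon))$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:construct} with $d=\lceil\log_22\kappa\rceil$ and $\delta=1/d$.
Lemma~\ref{lem:linear} gives a product $\ZZ$ of $d$ linear factors with
$\ZZ\ZZ^\T\approx_3\MM^{-1}$.
Thus $\ZZ$ is invertible and $\bA=\ZZ^\T\MM\ZZ\approx_3\II$.
Lemma~\ref{lem:series} gives a polynomial $T$ of degree $O(\log(1/\epsilon))$ with
$T(\bA)^2\approx_\epsilon\bA^{-1}$.
Set $\CC=\ZZ\,T(\bA)$. Then
\[
  \CC\CC^\T=\ZZ\,T(\bA)^2\,\ZZ^\T\approx_\epsilon\ZZ\bA^{-1}\ZZ^\T=\MM^{-1}.
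\]
We store only the chain, and generate the coefficients of $T$ when $\CC$ is applied.
An application makes $O(\log(1/\epsilon))$ multiplications by $\ZZ$, $\ZZ^\T$ and $\MM$.
Each costs $O(m+nd^3\log n)$ work and $O(d\log n)$ depth.
\end{proof}

\begin{theorem}[Fractional Powers]\label{thm:power}
Given an SDDM matrix $\MM$, $p\in[-1,1]$ and $\epsilon$, we can construct a
representation of an $n\times n$ matrix $\CC$ with $\CC\CC^\T\approx_\epsilon\MM^p$ in work
$O(m\log^2n\log^3(\kappa/\epsilon)/\epsilon^2)$ and depth $O(\log n\log(\kappa/\epsilon))$.

Applying $\CC$ to a vector takes work
$O\big((m+n\log n\log^3(\kappa/\epsilon)/\epsilon^2)\cdot\log(\log(\kappa)/\epsilon)\big)$
and depth $O\big(\log n\log(\kappa/\epsilon)\log(\log(\kappa)/\epsilon)\big)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:construct} with $d=\lceil\log_2(8\kappa/\epsilon)\rceil$ and
$\delta=\epsilon/(4d)$.
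Let $\CC$ be the product given by Lemma~\ref{lem:fractional}.
Its error is at most $3d\delta+2^{1-d}\kappa\le\epsilon$.
Applying it takes $O(\log(1/\delta))=O(\log(\log(\kappa)/\epsilon))$ multiplications by
each of $\XX_0,\dots,\XX_{d-1}$.
\end{proof}

\section{Maclaurin Series Expansion}

We need one standard fact about powers of well-conditioned matrices.

\begin{lemma}[Truncated Binomial Series]\label{lem:series}
For $p\in[-1,1]$ and $0<\eta\le1$, there is an explicit polynomial $T$ of degree
$O(\log(1/\eta))$ such that $T(\bA)^2\approx_\eta\bA^p$ for every symmetric
$\bA\approx_3\II$.
\end{lemma}

\begin{proof}
We have $(1-y)^{p/2}=\sum_kc_ky^k$, where $c_0=1$ and $c_{k+1}=c_k(k-p/2)/(k+1)$.
In particular, $|c_k|\le1$.
Put $y=1-e^{-3}\lambda$ and $T(\lambda)=e^{3p/2}\sum_{k\le t}c_ky^k$.
For $\lambda\in[e^{-3},e^3]$, we have $0\le y\le1-e^{-6}$ and $(1-y)^{p/2}\ge e^{-3}$.
Bounding the tail by a geometric series gives
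\[
  \big|T(\lambda)/\lambda^{p/2}-1\big|\le e^9(1-e^{-6})^{t+1}\le\eta/4
\]
for a suitable $t=O(\log(1/\eta))$.
Hence $T(\lambda)^2/\lambda^p\in[e^{-\eta},e^\eta]$ at every eigenvalue $\lambda$ of $\bA$.
\end{proof}

\section{Sparse Squaring Chains: Analysis and Construction}
\label{sec:chain}

Sections~\ref{sec:conv} and~\ref{sec:prec} are deterministic and apply to any chain.
Sections~\ref{sec:sample} and~\ref{sec:boot} construct a sparse one.

\subsection{Convergence of the Chain}
\label{sec:conv}

\begin{lemma}[Halving]\label{lem:halving}
If $\MM_0,\dots,\MM_i$ is a $\delta$-chain, then
\[
  \MM_i^{-1}\pleq e^{i\delta}\big(\II+2^{-i}\MM^{-1}\big)
  \qquad\text{and}\qquad
  \QQ_i^{-1}\pleq e^{i\delta}\big(\II+2^{-i-1}\MM^{-1}\big).
\]
\end{lemma}

\begin{proof}
The first bound is trivial for $i=0$. At any level it implies the second, because
\[
  \QQ_i^{-1}=\tfrac12(\II+\XX_i)^{-1}+\tfrac12(\II-\XX_i)^{-1}
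  \pleq\tfrac12\II+\tfrac12\MM_i^{-1}.
\]
The second implies the first at the next level, because
$\MM_{i+1}^{-1}\pleq e^\delta\QQ_i^{-1}$.
\end{proof}

In particular, the last matrix of a $\delta$-chain of length $d$ satisfies
\begin{equation}\label{eq:end}
  \II\pleq\MM_d^{-1}\pleq e^{d\delta}\big(1+2^{1-d}\kappa\big)\II .
\end{equation}

\subsection{Precision of the Factors}
\label{sec:prec}

\begin{lemma}[Linear Factors]\label{lem:linear}
Take a $\delta$-chain of length $d\ge\log_22\kappa$ with $d\delta\le1$.
Let $\FF_i=\II+(\sqrt2-1)\XX_i$ and $\ZZ=\FF_0\FF_1\cdots\FF_{d-1}$.
Then $\ZZ\ZZ^\T\approx_3\MM^{-1}$.
\end{lemma}

\begin{proof}
Put $a=\sqrt2-1$, so that $2a=1-a^2$. For $0\le x<1$,
\[
  \frac{(1+ax)^2}{1-x^2}=\frac1{1-x}-\frac{a^2x}{1+x}
  \qquad\text{and}\qquad
  0\le\frac{a^2x}{1+x}\le(1+ax)^2-1 .
\]
Applied to the eigenvalues of $\XX_i$, these give
\[
  \FF_i\QQ_i^{-1}\FF_i\pleq\MM_i^{-1}
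  \qquad\text{and}\qquad
  \FF_i(\QQ_i^{-1}+\II)\FF_i\pgeq\MM_i^{-1}+\II .
\]
Replacing $\QQ_i$ by $\MM_{i+1}$ costs a factor $e^\delta$ in each inequality.
Composing them over the $d$ levels, we obtain
\[
  \ZZ\MM_d^{-1}\ZZ^\T\pleq e\,\MM^{-1}
  \qquad\text{and}\qquad
  \ZZ(\MM_d^{-1}+\II)\ZZ^\T\pgeq e^{-1}\MM^{-1}.
\]
By~\eqref{eq:end}, $\II\pleq\MM_d^{-1}\pleq2e\II$.
The claim follows since $e(2e+1)<e^3$.
\end{proof}

\begin{lemma}[Polynomial Factors]\label{lem:fractional}
Take a $\delta$-chain of length $d$ with $\delta\le1$, and let $p\in[-1,1]$.
Let $T$ be the polynomial of Lemma~\ref{lem:series} for exponent $-p$ and error $\delta$.
Put $\TT_i=T(\II+\XX_i)$ and $\CC=\TT_0\TT_1\cdots\TT_{d-1}$.
Then $\CC\CC^\T\approx_\eta\MM^p$, where $\eta=3d\delta+2^{1-d}\kappa$.
\end{lemma}

\begin{proof}
We have $\II+\XX_i\approx_3\II$, and functions of $\XX_i$ commute.
So Fact~\ref{fact:heinz} and Lemma~\ref{lem:series} give
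\[
  \TT_i\MM_{i+1}^p\TT_i\approx_\delta\TT_i\QQ_i^p\TT_i
  \approx_\delta(\II+\XX_i)^{-p}\QQ_i^p=\MM_i^p .
\]
Hence $\CC\MM_d^p\CC^\T\approx_{2d\delta}\MM^p$.
By~\eqref{eq:end}, replacing $\MM_d^p$ by $\II$ adds an error of at most
$d\delta+2^{1-d}\kappa$.
\end{proof}

\subsection{Sampling the Chain}
\label{sec:sample}

A \emph{length function at level $i$} assigns to each pair with $\XX_i(u,v)>0$ a number
\[
  \ell(u,v)=\ell(v,u)\ge2^{-i}R(u,v).
\]
Its \emph{volume} is $\sum_{u,v}\XX_i(u,v)\ell(u,v)$.

\begin{lemma}[Squaring by Sampling]\label{lem:sample}
Suppose we are given a length function at level $0$ of volume $V_0=O(n^2)$, together
with $d\ge1$ and $0<\delta\le1/d$. Put $S=2(n+V_0)$.
With high probability we can construct a $\delta$-chain of length $d$ in which each of
$\XX_1,\dots,\XX_d$ has $O(S\delta^{-2}\log n)$ nonzero entries.
The work is $O(m\log n+dS\delta^{-2}\log^2n)$ and the depth is $O(d\log n)$.
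\end{lemma}

\begin{proof}
If $\delta\le1/n$, square exactly, at a cost of $O(n^3)=O(S\delta^{-2})$ work and
$O(\log n)$ depth per level.
So assume $\delta>1/n$, and hence $d<n$.
Let $N=\lceil KS\delta^{-2}\ln n\rceil$, where $K$ is a large constant.

We build the chain level by level, along with length functions whose volumes satisfy
$V_i\le V_0+i\delta S/2$.
This invariant implies $n+V_i\le S$.
Suppose that level $i<d$ has been built, and write $\XX$, $\QQ$ and $\ell$ for its data.

\medskip\noindent\emph{Walks.}
A \emph{walk} is a triple $\pi=(u,v,w)$ with $x_\pi=\XX(u,v)\XX(v,w)>0$. Define
\[
  \ell_\pi=\tfrac12\big(\ell(u,v)+\ell(v,w)\big),\qquad
  \LL_\pi=\tfrac12\bb_{uw}\bb_{uw}^\T,\qquad
  \DD=\diag(\QQ\one).
\]
By~\eqref{eq:edges}, $\QQ=\DD+\sum_\pi x_\pi\LL_\pi$, and all terms are positive semidefinite.
The triangle inequality gives $\ell_\pi\ge2^{-i-1}R(u,w)$.
So Lemma~\ref{lem:halving} gives $\bb_{uw}^\T\QQ^{-1}\bb_{uw}\le e(2+\ell_\pi)$, and therefore
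\begin{equation}\label{eq:leverage}
  \LL_\pi\pleq3(1+\ell_\pi)\QQ .
\end{equation}

\medskip\noindent\emph{One draw.}
Choose a pair $(u,v)$ with probability $\XX(u,v)(1+\ell(u,v))/S$.
Then choose $w$ with probability $\XX(v,w)$, and reverse the walk $(u,v,w)$ with
probability $1/2$.
In each of the first two choices the probabilities sum to at most $1$, and the
remaining probability goes to an empty draw.
Adding the two ways of producing a walk, we see that $\pi$ is drawn with probability
$x_\pi(1+\ell_\pi)/S$. In that event, put
\[
  \YY=\DD+\frac{S}{1+\ell_\pi}\LL_\pi
  \qquad\text{and}\qquad
  \xi=\frac{S}{1+\ell_\pi}\,\ell_\pi .
\]
For an empty draw, put $\YY=\DD$ and $\xi=0$.
Let $\bar\YY$ and $\bar\xi$ be the averages over $N$ independent draws.

\medskip\noindent\emph{The next matrix.}
We have $\mathbb E\YY=\QQ$, and $\mathbf0\pleq\YY\pleq(1+3S)\QQ$ by~\eqref{eq:leverage}.
By Fact~\ref{fact:conc}.a, $\bar\YY\approx_{\delta/2}\QQ$ with high probability.
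Set $\MM_{i+1}=e^{-\delta/2}\bar\YY$, so that
\[
  e^{-\delta}\QQ\pleq\MM_{i+1}\pleq\QQ\pleq\II .
\]
By construction, $\MM_{i+1}$ has nonpositive off-diagonal entries and nonnegative row sums.
It is thus normalized and extends the chain.
The matrix $\XX_{i+1}$ has at most $n+2N$ nonzero entries.

\medskip\noindent\emph{The next lengths.}
Give each pair $(u,u)$ length $0$.
Give a pair $u\ne w$ the smallest $\ell_\pi$ among the drawn walks with ends $\{u,w\}$.
This is a length function at level $i+1$, since $\ell_\pi\ge2^{-i-1}R(u,w)$.
Each such draw adds at most $S/(2N(1+\ell_\pi))$ to each of $\XX_{i+1}(u,w)$ and
$\XX_{i+1}(w,u)$. Hence $V_{i+1}\le\bar\xi$.
Now $0\le\xi\le S$, and by symmetry
\[
  \mathbb E\xi=\sum_\pi x_\pi\ell_\pi
  =\sum_{u,v}\XX(u,v)\ell(u,v)\sum_w\XX(v,w)\le V_i .
\]
By Fact~\ref{fact:conc}.b, $V_{i+1}\le V_i+\delta S/2$ with high probability.
This restores the invariant.

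\medskip\noindent\emph{Cost.}
The matrix $\DD$ takes two multiplications of a vector by $\XX$.
After prefix sums over the entries of $\XX$, a draw takes two binary searches.
We merge the draws by sorting them on their ends.
Since $N=n^{O(1)}$, a level takes $O(\log n)$ depth, and $O(\log n)$ work per draw and
per nonzero entry of $\XX$.
A union bound over the $d<n$ levels completes the proof.
\end{proof}

\subsection{Refining the Initial Lengths}
\label{sec:boot}

The obvious initial lengths have volume up to $m$.
To reduce this to $O(n)$, we run the algorithm once and measure empirical variances in
the Gaussian field that it samples.

\begin{proof}[Proof of Lemma~\ref{lem:construct}]
By Fact~\ref{fact:res}, setting $\ell(u,v)=1/\XX_0(u,v)$ for $u\ne v$ and $\ell(u,u)=0$
gives a length function at level $0$ of volume at most $m$.
Apply Lemma~\ref{lem:sample} to it, with length $d_0=\lceil\log_22\kappa\rceil$ and
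error $1/d_0$.
Lemma~\ref{lem:linear} then gives $\ZZ$ with $\ZZ\ZZ^\T\approx_3\MM^{-1}$.

Compute $\ZZ\bm g_1,\dots,\ZZ\bm g_k$ in parallel, for $k=\lceil K\ln n\rceil$ independent
standard Gaussian vectors and a large constant $K$.
For each pair with $\XX_0(u,v)>0$, put
\[
  \ell'(u,v)=\frac{2e^3}{k}\sum_{j=1}^k\big(\bb_{uv}^\T\ZZ\bm g_j\big)^2 .
\]
All of this takes $O(m\log^2n\log^3\kappa)$ work and $O(\log n\log\kappa)$ depth.

Each $\bb_{uv}^\T\ZZ\bm g_j$ is a centered Gaussian whose variance is within a factor
$e^3$ of $R(u,v)$.
By Fact~\ref{fact:conc}.c and a union bound, with high probability
$R\le\ell'\le4e^6R$ on all these pairs.
So $\ell'$ is a length function at level $0$, and its volume is $O(n)$ by
Fact~\ref{fact:res}.
Applying Lemma~\ref{lem:sample} to $\ell'$, with the given $d$ and $\delta$, produces
the required chain.
\end{proof}

\end{document}
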